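# Comparing Instanton Sums with Exact Results to All Orders in Scale Invariant N=2 Theories with Any Gauge Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the collective coordinate integrals over smooth instantons, at every instanton number, in all scale invariant $\mathcal N=2$ gauge theories with semisimple gauge group and full hypermultiplets. The small instanton singularities are not resolved, and exceptional groups are included. We prove that the integrals converge and obey an explicit recursion whose only input is the roots and the matter weights. We then show that, after a unique redefinition of the couplings, the resulting prepotential agrees to all orders with any exact solution that has the standard weak coupling singularities. The agreement holds for all vevs and masses. The recursion reproduces known one- and two-instanton integrals.

## 1 Introduction

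The low energy prepotential of an $\mathcal N=2$ gauge theory can be found in two ways. The exact method of Seiberg and Witten [1] fixes it from holomorphy and from its singularities. The semiclassical method writes its weak coupling expansion as a sum of integrals over instanton collective coordinates [2]. In scale invariant theories the two can be compared only after a non-perturbative redefinition of the coupling [3, 4, 5].

Argyres and Pelland [6] classified the allowed redefinitions. For $SU(N)$ with $2N$ massless flavors they showed that the one-instanton integral of [5] matches the curve at one $\mathbb Z_N$ symmetric vacuum. For $SU(2)$, direct integration has reached two instantons [3, 4].

The later all-order results concern a different integral. Following Hollowood [7] and Nekrasov [8], one resolves the small instanton singularities, or uses contour integrals derived from the ADHM construction. The resulting series reproduce the curves for unitary groups and quivers [9, 10, 11] and for the other classical groups [12]. They have also been resummed at the vacuum studied in [6]; see [13]. With enough matter, however, the resolution changes the value of the integral, so these results do not evaluate the integrals tested in [6]. They also require an ADHM model for the group and the matter. For general groups the pure gauge theory is solved [14]. Blowup equations with matter have been proposed [15], but they determine the series only when the beta function coefficient exceeds two.

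In this paper we compute the original integrals at all instanton numbers, for every semisimple group and every scale invariant choice of full hypermultiplets, and compare them with exact solutions. The theories covered include quivers, theories with spinor matter, and $E_7$ with three $\mathbf{56}$'s. The answer is a recursion of the kind found by Zamolodchikov and Poghossian [16], and by Sysoeva and Bykov [17] for the resolved $SU(N)$ integrals. One step uses factorization of instantons, an idea we take from [18].

Our statements hold order by order in the couplings. We define the infinite volume limit with the rotation regulator of [8], which leaves the small instanton singularities in place. We do not treat half-hypermultiplets, and we do not construct new curves.

Section 2 gives the definitions and the two main results. Section 3 checks the recursion against known integrals, and Section 4 proves it. Section 5 carries out the comparison with exact solutions. Two appendices contain the analytic and algebraic details.

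## 2 Comparing exact solutions and instanton sums

*Couplings, masses and vevs.* Let $G=\prod_iG_i$ be compact, semisimple and simply connected. The hypermultiplets form a complex representation $R$ with $\mathrm{tr}_R\,a^2=\mathrm{tr}_{\rm adj}\,a^2$ for all $a$ in the Cartan algebra. Each irreducible summand of $R$ has its own mass, and $m_w$ denotes the mass attached to the weight $w$. There is one instanton factor $q_i$ for each $G_i$, and $q^k=\prod q_i^{k_i}$.

Normalize the invariant form $(\,,)_i$ so that the coroots of long roots have square 2. One instanton in the subgroup $SU(2)_\alpha$ of a root $\alpha$ has charge $k_\alpha$, with entries $\frac12(\alpha^\vee,\alpha^\vee)_i$. We write prepotentials as

$$\mathcal F=-\tfrac12\sum_i(a,a)_i\ln q_i+\sum_\alpha f(\alpha(a))-\sum_wf(w(a)+m_w)+\sum_{k\ne0}q^k\mathcal F_k,\tag{1}$$

where $f(y)=\frac12y^2\ln y-\frac34y^2$.

*Instanton integrals.* Let $M_k$ be the moduli space of smooth instantons of charge $k$ on $\mathbb C^2$, framed at infinity. It is Kähler, of complex dimension $n=2\sum h_i^\vee k_i$. The Dirac zero modes in $R$ form a bundle $V$ with its $L^2$ connection $\theta$. By scale invariance $V$ also has rank $n$.

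Global gauge rotations, flavor rotations and rotations of $\mathbb C^2$ give a torus $T$, with complex parameters $\xi=(a,m,\epsilon_1,\epsilon_2)$. Put $\epsilon_\pm=\frac12(\epsilon_1\pm\epsilon_2)$ and $\hbar=\epsilon_1\epsilon_2$. With the adjoint fermion zero modes written as one-forms, the collective coordinate integral is [2, 7, 19]

$$Z_k=\int_{M_k}e(\theta)\,e^{Q\lambda},\qquad Q=d+\iota_\xi .\tag{2}$$

Here $e(\theta)=\det\Omega$, where the equivariant curvature $\Omega$ is the ordinary curvature plus the moment $\theta(\xi)$. The one-form $-\lambda$ is dual to the vector field $\bar\xi_M$ in the $L^2$ metric defined by $\mathrm{tr}_R$. Thus $Q\lambda=-|\xi_M|^2+d\lambda$ is minus the constrained instanton action. We absorb constants into the $q_i$, so that a smooth isolated fixed point would contribute the product of the weights of $V$ divided by the product of the tangent weights. Set

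$$Z=1+\sum_{k\neq0}q^kZ_k,\qquad F=\hbar\ln Z=\sum_{k\ne0}q^kF_k .$$

Since $1/\hbar$ is the regulated volume of spacetime, the instanton prepotential is defined by $\mathcal F_k=F_k|_{\epsilon_1=\epsilon_2=0}$.

*The recursion.* For a root $\alpha$ and integers $r,s\ge1$, let

$$\chi_{\alpha rs}=r\epsilon_1+s\epsilon_2-\alpha(a),\qquad [y]_j=\prod_{l=0}^{jr-1}\prod_{l'=0}^{js-1}(y-l\epsilon_1-l'\epsilon_2),$$

with $[y]_j=1$ for $j\le0$. Define

$$\mathcal R_{\alpha rs}=\frac{\prod_w\,[w(a)+m_w-\epsilon_+]_{w(\alpha^\vee)}}{\prod'_\beta\,[\beta(a)]_{\beta(\alpha^\vee)}},\tag{3}$$

where $\beta$ runs over the roots and the prime omits the one factor equal to $-\chi_{\alpha rs}$. Our first result consists of four statements.

**(I1)** *For generic $\xi$ the integral (2) converges absolutely. It is a Weyl invariant rational function of $\xi$, homogeneous of degree zero, with poles only on $\epsilon_1\epsilon_2=0$ and on the hyperplanes $\chi_{\alpha rs}=0$.*

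**(I2)** *The poles on $\chi_{\alpha rs}=0$ are simple, and there*

$$\chi_{\alpha rs}\,Z(a)=q^{rsk_\alpha}\,\mathcal R_{\alpha rs}\,Z(a'),\qquad a'=a-s\epsilon_2\alpha^\vee .\tag{4}$$

**(I3)** *$F_k$ has no pole on $\epsilon_1\epsilon_2=0$.*

**(I4)** *$F_k\to0$ as $\epsilon_+\to\infty$ at fixed $a$, $m$ and $\epsilon_-$.*

As a function of $\epsilon_+$, therefore, $F_k$ is the sum of its principal parts:

$$F_k=\sum_{\alpha,r,s}\mathrm{pp}_{\alpha rs}\left\{\epsilon_1\epsilon_2\left[\frac{\mathcal R_{\alpha rs}\,Z_{k-rsk_\alpha}(a')}{\chi_{\alpha rs}}+N_k\right]\right\}.\tag{5}$$

Here $\mathrm{pp}_{\alpha rs}$ is the principal part in $\epsilon_+$ at $\chi_{\alpha rs}=0$, and the sum is over $rsk_\alpha\le k$. The term $N_k$ is the coefficient of $q^k$ in $\ln Z-Z$, a polynomial in the lower $Z_l$. Starting from $Z_0=1$, (5) computes every integral (2).

*Exact solutions.* Near a wall $\alpha(a)=0$ write $a=a_\perp+\frac12x\alpha^\vee$, so that $x=\alpha(a)$. For generic $a_\perp$ and $m$ the only light charged fields are those of $SU(2)$ Yang–Mills theory. We use one branch of the logarithm in (1) for each heavy $SU(2)_\alpha$ multiplet.

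By an exact solution we mean a prepotential $\widetilde{\mathcal F}$ of the form (1), with couplings $\tilde q_i$, that meets the usual weak coupling requirements.

**(E1)** The $\widetilde{\mathcal F}_k$ are Weyl invariant rational functions of $(a,m)$, homogeneous of degree two, with poles only on the walls.

**(E2)** Near each wall, at fixed generic $a_\perp$ and $m$, the pair $\Pi=(x,\partial_x\widetilde{\mathcal F})$ continues to a multivalued holomorphic function of small $\tilde q$ and a small Coulomb branch coordinate $u$. It is singular only on $u^2=4\tilde q^{k_\alpha}$ and on $\tilde q_i=0$, with the monodromy of the $SU(2)$ Yang–Mills periods at $\Lambda^4=\tilde q^{k_\alpha}$. It is bounded near generic points of the first locus, and grows at most logarithmically near generic points of the others. At $\tilde q=0$, the ratio $x^2/u$ has a nonzero limit as $u\to0$.

Our second result is the following. *For every exact solution there are unique constants $c_{ik}$ and quadratic forms $\mathcal P_k(m)$ such that the instanton prepotential is*

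$$\mathcal F(a,m;q)=\widetilde{\mathcal F}(a,m;\tilde q)+\sum_{k\ne0}q^k\mathcal P_k(m),\qquad\tilde q_i=q_i\exp\sum_{k\neq0}c_{ik}q^k .\tag{6}$$

The $\mathcal P_k$ do not depend on the vevs. The two matrices of low energy couplings therefore agree to all orders, as functions of all vevs and masses.

## 3 Comparing the recursion with direct integrations

For one instanton in $G_i$, only long roots with $r=s=1$ contribute to (5). At $\epsilon_-=0$ the pole is at $\epsilon_1=\epsilon_2=\frac12\alpha(a)$, so

$$\mathcal F_1=-\sum_{\alpha\ \rm long}\frac{\prod_w\prod_{l,l'=0}^{w(\alpha^\vee)-1}\big(w(a)+m_w-\frac12(l+l'+1)\alpha(a)\big)}{\alpha(a)^2\prod_{\beta(\alpha^\vee)=1}\beta(a)} .\tag{7}$$

The denominator is known from the pure gauge theory [20]. For $SU(N)$ with $2N$ massless flavors, (7) becomes

$$\mathcal F_1=\frac{(-1)^{N+1}}{4^N}\sum_{c\ne d}\frac{(a_c+a_d)^{2N}}{(a_c-a_d)^2}\prod_{b\ne c,d}\frac1{(a_b-a_c)(a_b-a_d)} .$$

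Up to normalization this is the integral computed in [5] and used in [6].

For a two-instanton check, take $SU(2)$ with $N_f$ massless flavors, $1\le N_f\le4$, and decouple the other $4-N_f$. Then $\mathcal R_{\alpha11}=0$, so $Z_1=0$ and only $(r,s)=(2,1)$ and $(1,2)$ contribute. On $\chi_{\alpha21}=3\epsilon_++\epsilon_--x=0$ we have

$$\hbar\,\mathcal R_{\alpha21}=\frac{(-\epsilon_1^2/4)^{N_f}}{2x\,\epsilon_1^2(\epsilon_1^2-\epsilon_2^2)},\qquad\epsilon_1=\frac{x+2\epsilon_-}3,\qquad\epsilon_1^2-\epsilon_2^2=\tfrac43\epsilon_-(x-\epsilon_-).$$

Divide by $\chi_{\alpha21}$ at $\epsilon_+=0$, sum over the signs of $x$ and $\epsilon_-$, and let $\epsilon_-\to0$. This gives

$$\mathcal F_2=-27\,(2N_f-1)\left(-\tfrac1{36}\right)^{N_f}x^{2N_f-6}.\tag{8}$$

For $N_f=4$ the prepotential is $-\frac14x^2\big(\ln q-4\ln2+\frac7{2^63^5}q^2+\cdots\big)$, as found in [4]. Multiplying the coefficient in (8) by the normalization factor $-2^{N_f-1}$ gives

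$$-\frac34,\qquad\frac18,\qquad-\frac5{2^43^3},\qquad\frac7{2^53^5}$$

for $N_f=1,2,3,4$. These are the four values obtained by direct integration in [3].

## 4 Computing the instanton integrals for any group and matter

We now prove (I1)–(I4). We do not need an ADHM construction for $G$. Instead we regard a $G$ instanton as a unitary instanton through the representation $R$.

### 4.1 The moduli space inside the ADHM space

Let $X$ be the space of $p=(B_1,B_2,I,J)$, with $B_i\in\mathrm{End}\,\mathbb C^n$, $I:R\to\mathbb C^n$ and $J:\mathbb C^n\to R$. The torus acts on $R$ through $a+m$. In addition it gives $B_i$ the weight $\epsilon_i$, and $I$ and $J$ the weight $\epsilon_+$. Define maps $\mathbb C^n\xrightarrow{\mu}\mathbb C^n\oplus\mathbb C^n\oplus R\xrightarrow{\nu}\mathbb C^n$ by

$$\mu=(B_1-z_1,\;B_2-z_2,\;J),\qquad\nu(b_1,b_2,j)=(B_1-z_1)b_2-(B_2-z_2)b_1-Ij .\tag{9}$$

The complex ADHM equation is $\nu\mu=[B_1,B_2]-IJ=0$. A solution is regular if $\mu$ is injective and $\nu$ is surjective for all $z$. Equivalently, its $GL(n)$ orbit is closed and free.

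We use the following standard facts [2, 21]. Orbits of regular solutions correspond bijectively to framed unitary instantons, and also to framed holomorphic bundles $E=\ker\nu/\mathrm{im}\,\mu$. The vectors of minimal norm in an orbit solve the real ADHM equation, and form one $U(n)$ orbit. The $L^2$ metric is the quotient metric on minimal vectors. The bundle $V$ is associated with $\mathbb C^n$, and the horizontal spaces of $\theta$ are orthogonal to the $U(n)$ orbits. Thus $\theta$ is the Chern connection of $V$. The eigenvalues of $B_1$ are the positions of the lines $z_1=\text{const}$ on which $E$ is nontrivial.

Where $B_i-z_i$ is invertible, $\varphi_i(b_1,b_2,j)=j-J(B_i-z_i)^{-1}b_i$ identifies $E_z$ with $R$. This is the trivialization along the line $z_i=\text{const}$ that agrees with the framing. The framed bundle is determined by the transition function

$$S=\varphi_1\varphi_2^{-1}=1+J(B_1-z_1)^{-1}(B_2-z_2)^{-1}I .\tag{10}$$

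For any compact subgroup $G$ of $U(R)$, three conditions are equivalent:

(a) the instanton has holonomy in $G$;

(b) $\varphi_1^{-1}\tau$ has no poles on $\mathbb C^2$, for every $G$-invariant tensor $\tau$ of $R$;

(c) $S$ takes values in $G_{\mathbb C}$.

If (a) holds, $\varphi_1^{-1}\tau$ is the parallel section with value $\tau$ at infinity, which gives (b). If (b) holds, $S^{-1}\tau$ is entire in $z_1$ for generic $z_2$ and tends to $\tau$, so it equals $\tau$. This gives (c), since $G_{\mathbb C}$ is the stabilizer of its invariant tensors. If (c) holds, each $\tau$ splits a trivial line off the corresponding tensor bundle, and the splitting extends over the remaining finite set by Hartogs' theorem. The instanton of a direct sum is the direct sum of the instantons, so $\tau$ is parallel. By symmetry $\varphi_2$ may replace $\varphi_1$ in (b).

We treat all charges with the same $n$ together. Let $M^n$ be the disjoint union of these $M_k$, and let $Y^n\subset X$ be the closure of the corresponding regular solutions. Put $\bar M^n=Y^n/\!/GL(n)$. This affine variety has invariant polynomial coordinates $y_j$, with nonzero weights $\ell_j(\xi)$. Each of its points is a smooth instanton, with the same $S$, together with some point-like instantons in $\mathbb C^2$ [21]. We drop $n$ when it is fixed.

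A *local product structure* will mean an equivariant biholomorphism between

$$Y^n\qquad\text{and}\qquad GL(n)\times_{GL(n')\times GL(n'')}\big(Y^{n'}\times Y^{n''}\big),$$

defined over open subsets of $\bar M^n$ and $\bar M^{n'}\times\bar M^{n''}$, under which charges add. It identifies $V$ holomorphically with $V'\oplus V''$.

### 4.2 Convergence and boundary terms

The connection $\theta$ is singular on $\bar M\setminus M$, so we need a class of forms that allows for this. We use bounded subanalytic sets [22]. They are closed under Boolean operations and projections, and have finite volume in their own dimension. Subanalytic maps between them are piecewise smooth, and surjective ones have subanalytic sections.

Call a smooth form on $M$ *tame* if the following holds near each point of $\bar M$. One can cut $M$ into finitely many subanalytic manifolds, on each of which the form is the pullback of a smooth form on a Euclidean space by a bounded subanalytic map. (Similar forms are used in [23].) For matrix valued forms, and for $\theta$ itself, we require this in piecewise subanalytic unitary frames of $V$. Tame forms are closed under sums, products and $d$. Those of top degree are absolutely integrable over bounded sets.

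Call a form *admissible* if all its components of definite complex type are tame. Forms that are smooth on $\bar M$, meaning locally smooth in the $y_j$, are admissible. For admissible $\omega$ with bounded support,

$$\int_{M_k}Q\omega=0 .\tag{11}$$

To prove this, take a polynomial $\phi$ that vanishes on $\bar M\setminus M$ but not on any component of $M$. Let $\rho$ be a smooth function equal to 0 below $-2$ and to 1 above $-1$. If $\omega$ has type $(n-1,n)$, then $d\bar\phi\wedge\omega=0$, and hence

$$\int\rho(\varepsilon\ln|\phi|)\,d\omega=-\varepsilon\int\rho'\,d\ln|\phi|\wedge\omega=-i\varepsilon\int\rho'\,d\arg\phi\wedge\omega .$$

The form $d\arg\phi$ is tame, being a pullback from the circle. So the right side vanishes as $\varepsilon\to0^+$. Type $(n,n-1)$ is treated in the same way, and the other components do not contribute to (11).

Appendix A proves two facts.

**(A1)** The connection $\theta$ is tame, and $\theta(\xi)$ is bounded on bounded sets.

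**(A2)** Under a local product structure, the unitary frames of $V$ and of $V'\oplus V''$ are locally related by bounded subanalytic matrices with bounded inverses.

The curvature of $\theta$ has type $(1,1)$, so (A1) makes $\Omega$ admissible. Call an invariant connection admissible if its equivariant curvature and its difference from $\theta$ are admissible. Such connections can be patched with invariant partitions of unity that are smooth on $\bar M$. By the Chern–Simons formula, their Euler forms differ from $e(\theta)$ by $Q$ of an admissible form.

Two Chern connections differ by a $(1,0)$ form. So (A1) and (A2) imply that, under a local product structure, a direct sum of admissible connections is admissible. Here equivariance refers to any subtorus that the structure respects.

The horizontal lift of $\xi_M$ is $\xi p-\theta(\xi)p$, so $\lambda$ is admissible. So is $Q\lambda$, since $d\lambda$ has type $(1,1)$ for a holomorphic Killing field. On this lift $dy_j$ has modulus $|\ell_j(\xi)y_j|$, and the $y_j$ have no common zero on minimal vectors of norm one. Hence, if no $\ell_j(\xi)$ vanishes, $|\xi_M|\ge C|p|$ with $C>0$. Under dilatations $e(\theta)$ is invariant and $\lambda$ has degree two. The integral (2) therefore converges absolutely, with a Gaussian tail.

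### 4.3 Positions of the poles

Fix $\xi_0$, and let $\eta=\sum_j\overline{\ell_j(\xi_0)}\,\mathrm{Im}(\bar y_jdy_j)$. For $\xi$ near $\xi_0$, the zero-form part of $Q\eta$ is nonzero off the zero set of $\xi_0$ in $\bar M$. There $\kappa=\eta/Q\eta$ is smooth, holomorphic in $\xi$, and satisfies $Q\kappa=1$.

A *cutoff form* is an invariant $Q$-closed form, smooth on $\bar M$, that equals 1 near the zero set. An example is $v=\rho+d\rho\wedge\kappa$, for any invariant function $\rho$ equal to 1 near that set. Two cutoff forms satisfy $v-v'=Q(\kappa(v-v'))$. By (11), the choice of cutoff form does not affect the compactly supported integrals below.

For generic $\xi$ the zero set is the origin. If $v$ has bounded support, then

$$e^{Q\lambda}-v=Q\left[v\,\lambda\,\frac{e^{Q\lambda}-1}{Q\lambda}+(1-v)\,\lambda\,\frac{e^{Q\lambda}}{Q\lambda}\right].$$

The bracket is admissible and has a Gaussian tail. Hence

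$$Z_k=\int_{M_k}e(\theta)\,v ,\tag{12}$$

and any admissible connection may replace $\theta$ here.

For a function $y$ of weight $\ell$, put $v(y)=\rho+\ell^{-1}d\rho\wedge d\arg y$, where $\rho(|y|)$ has compact support and equals 1 near zero. Choosing $v=\prod_jv(y_j)$ in (12) shows that $Z_k$ is a polynomial divided by $\prod\ell_j$, homogeneous of degree zero. Weyl invariance is clear from (2).

By (12), $Z_k$ is regular at every $\xi_0$ whose zero set is the origin. To find the zero sets, expand $\ln S\in\mathfrak g_{\mathbb C}$ at large $z_1,z_2$. The coefficient of $e_{-\alpha}z_1^{-r}z_2^{-s}$, where $e_{-\alpha}$ is a root vector, has weight $\chi_{\alpha rs}$. If no $\chi_{\alpha rs}$ vanishes at $\xi_0$, then $S$ lies in the Cartan subgroup on the zero set. The smooth part of the instanton is then abelian, hence trivial. If also $\epsilon_1\epsilon_2\ne0$, all point-like instantons sit at $z=0$. This proves (I1).

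### 4.4 The residues

Let $\xi_0$ be generic on $\chi=\chi_{\alpha rs}=0$, and let $T_\chi$ be the corresponding subtorus. On the zero set all point-like instantons are at $z=0$, and

$$S=\exp\big(c\,e_{-\alpha}z_1^{-r}z_2^{-s}\big).\tag{13}$$

The coefficient $c$ is a polynomial function on $\bar M$ of weight $\chi$.

For $c\ne0$, (13) is an $SU(2)_\alpha$ instanton. Its ADHM data in the doublet act on $\mathbb C[B_1,B_2]/(B_1^r,B_2^s)$. The map $I$ sends the highest weight vector to 1, and $J$ sends the top monomial to a multiple of the lowest weight vector; their other components vanish. Its charge is thus $k'=rsk_\alpha$. Let $\mathcal E$ be this instanton at $c=1$, and $\mathcal E_0$ its fiber at $z=0$.

In any representation, the complex (9) at $z=0$ gives the identity of $T_\chi$ characters

$$\mathrm{ch}\,R-\mathrm{ch}\,\mathcal E_0=4\sinh\tfrac{\epsilon_1}2\,\sinh\tfrac{\epsilon_2}2\;\mathrm{ch}\,V .\tag{14}$$

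For the doublet this shows that $\mathcal E_0$ has weights $\pm\frac12(r\epsilon_1-s\epsilon_2)$. So $T_\chi$ acts on the fiber through the vev $a'$ of (4).

Now apply (14) to $R$, pairing each weight with its reflection in $\alpha$. The weights of $V$ at $\mathcal E$ come out as the factors in the numerator of (3). The tangent space of $M_{k'}$ is the space of adjoint zero modes, with weights raised by $\epsilon_+$. Its weights are therefore the factors in the denominator of (3), together with one zero weight along the curve (13).

Choose a cutoff form $v$ for $\xi_0$ such that $c$ is proper on its support. Then $Z_k=\int e(\theta)\,v\,v(c)$ near $\xi_0$. The pole is therefore at most simple, and

$$\chi Z_k\big|_{\chi=0}=\int_{M_k}e(\theta)\,v\,\delta(c),\tag{15}$$

where $\delta$ is a compactly supported two-form on $\mathbb C$ of unit integral. Since $c$ is $T_\chi$ invariant, (11) allows any such $\delta$. We concentrate it near $c=1$ and shrink the support of $v$. The integrand is then supported near the point consisting of $\mathcal E$ and point-like instantons at $z=0$.

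Appendix B shows that this point is in the closure of $M_k$ exactly when $k\ge k'$. It also constructs a $T_\chi$ equivariant local product structure there, centered at $(\mathcal E,0)\in M^{n'}\times\bar M^{n''}$. On the second factor $T_\chi$ acts with $a'$ in place of $a$.

In (15) we may now replace $\theta$ by $\theta'\oplus\theta''$, and $v$ by a product of cutoff forms. We may also replace $c$ by the pullback of its restriction to $M^{n'}\times\{0\}$. The two functions agree on the zero set, so interpolating linearly between them keeps the support compact when $v$ is narrow enough.

The integral then factorizes. Ordinary localization on the smooth factor gives $\mathcal R_{\alpha rs}$. The other factor is $Z_{k-k'}(a')$ by (12). This proves (I2).

### 4.5 Cluster decomposition

Let $\xi_0$ be generic on $\epsilon_1=0$. Its zero set consists of point-like instantons on the $z_1$ axis. The spectrum of $B_1$ defines a map $\pi:\bar M^n\to\mathrm{Sym}^n\mathbb C\cong\mathbb C^n$ that is proper on this set. Wherever the spectrum splits into two disjoint parts, taking diagonal blocks gives a local product structure (Appendix B). It is $T$ equivariant and associative.

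By induction on $n$ we choose admissible connections $\theta_n$, cutoff forms $v_n$ with $\pi$ proper on their supports, and increasing lengths $L_n$, such that

$$\theta_n=\theta_{n'}\oplus\theta_{n''},\qquad v_n=v_{n'}v_{n''}\tag{16}$$

whenever the two parts are more than $L_n$ apart.

Let $L$ exceed the earlier lengths. On the open set where some splitting has a gap larger than $L$, (16) is a consistent definition, because two splittings both give the result for their common refinement. Take a smooth invariant function $\rho$ on $\mathrm{Sym}^n\mathbb C$, supported in this set and equal to 1 where some gap exceeds $L_n=L+1$. Use it to interpolate between the direct sum connection and $\theta$. Put $v_n=v+Q(\rho\kappa(v_{n'}v_{n''}-v))$, where $v$ is any cutoff form with $\pi$ proper on its support. This completes the induction.

Pushing $e(\theta_n)v_n$ forward from $M_k$ gives a current $\gamma_k$ on $\mathrm{Sym}^n\mathbb C$. It is $Q$-closed by (11), and holomorphic in $\xi$ near $\xi_0$. Multiply such currents by pushing their tensor product forward under the union of configurations, and set $\gamma=\sum q^k\gamma_k$.

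For $\epsilon_1\ne0$, let $\langle\cdot\rangle$ be the value of a closed current on a cutoff form for the origin. Any such form may be used whose support meets that of the current in a compact set. The pullback of a cutoff form to a product is again a cutoff form, so $\langle\cdot\rangle$ is multiplicative. Since $\langle\gamma\rangle=Z$ by (12), we get $\ln Z=\langle\ln\gamma\rangle$.

Consider configurations contained in two open sets more than $L_n$ apart. For up to $n$ points, (16) says that $\gamma$ is the product of its restrictions to the two sets. So $\ln\gamma$ has no term with points in both. Each coefficient of $\ln\gamma$ is therefore supported on configurations of bounded diameter.

The function $\mathrm{tr}B_1$ is proper on such configurations, so we may use the cutoff form $v(\mathrm{tr}B_1)$. This has only a simple pole in $\epsilon_1$, and hence so does $\ln Z$. The same argument applies to $\epsilon_2$, which proves (I3).

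### 4.6 The limit of large $\epsilon_+$

The parameter $\epsilon_+$ generates the phase rotation of $p$. A minimal vector is orthogonal to its $GL(n)$ orbit, so this rotation is horizontal. Thus $\theta(\xi)$ depends only on $\xi'=(a,m,\epsilon_-)$.

Dilatations and the translations $B_i\to B_i+\text{const}$ are also horizontal. All these motions preserve $\theta$, so the curvature vanishes along three complex directions. The part of $e(\theta)$ of form degree $2l$ therefore vanishes unless $l\le n-3$. That part has degree $n-l$ in $\xi'$, so $e(\theta)=O(\xi'^3)$.

At $\xi'=0$, $\epsilon_+=1$ the zero set is the origin, and (12) gives $Z_k=O(\xi'^3)$. By homogeneity $Z_k=O(\epsilon_+^{-3})$ at large $\epsilon_+$. Hence $F_k=O(\epsilon_+^{-1})$, which proves (I4).

## 5 Comparing the instanton sum with an exact solution

Fix a wall and generic $a_\perp$ and $m$, and put $L=q^{k_\alpha}$.

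Let $Z_l^{\rm YM}(x)$ be the integral (2) for $SU(2)$ with $e(\theta)$ replaced by 1. It is the large mass limit of the four flavor integral, so it obeys (I1)–(I3) with $R=0$. Being an equivariant volume, it is unchanged by resolving the singularities. By [9, 10], the corresponding prepotential $\mathcal F^{\rm YM}(x,\Lambda^4)$ is that of the Seiberg–Witten curve

$$\Lambda^2(\zeta+\zeta^{-1})=y^2-u,\tag{17}$$

and $u=-\partial\mathcal F^{\rm YM}/\partial\ln\Lambda^4$ [24].

We will show that both the instanton prepotential and an exact solution have the form

$$\mathcal F+\tfrac12\sum_i(a_\perp,a_\perp)_i\ln q_i=\operatorname*{ext}_{t,u}\Big[\mathcal F^{\rm YM}(x,Le^t)+tu+h(u,q)\Big]\tag{18}$$

for some formal power series $h$. The extremum is at $t=-\partial_uh$ and $u=\frac14x^2+O(q)$, and is found order by order in $q$. Equation (18) says that the heavy fields only make the Yang–Mills scale a regular function of $u$.

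### 5.1 The instanton sum near a wall

The one-loop contribution of the heavy fields is

$$\Gamma(x)=\sum_{\beta\ne\pm\alpha}\hat f(\beta(a)+\epsilon_+)-\sum_w\hat f(w(a)+m_w),\qquad\hat f=\frac{\hbar\,\partial^2}{4\sinh\frac{\epsilon_1\partial}2\,\sinh\frac{\epsilon_2\partial}2}\,f .$$

It is a formal power series in $x^2,\epsilon_1,\epsilon_2$. Put $x=r\epsilon_1+s\epsilon_2$ and $x'=r\epsilon_1-s\epsilon_2$. Since $f''=\ln y$, the identity (14) gives

$$\mathcal R_{\alpha rs}=\mathcal R^{\rm YM}_{rs}\,e^{(\Gamma(x')-\Gamma(x))/\hbar}.$$

So $e^{\Gamma/\hbar}Z$ obeys the residue condition (4) of the Yang–Mills theory with instanton factor $L$.

For any power series $h$ in $u,\epsilon_1,\epsilon_2$ and $q$, the same condition is obeyed by

$$Z[h]=\sum_{l\ge0}L^lZ_l^{\rm YM}(x)\,\exp\frac{h(\frac14x^2-l\hbar)}\hbar ,$$

because $\frac14x^2-l\hbar=\frac14x'^2-(l-rs)\hbar$.

Moreover $\hbar\ln Z[h]$ has no pole on $\epsilon_1\epsilon_2=0$. To see this, put $\Psi(\sigma,t)=\hbar\ln Z[\sigma h-tu]$. Then

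$$\partial_\sigma\Psi=h(-\partial_t\Psi-\hbar\,\partial_t)\cdot1,\qquad\Psi(0,t)=-\tfrac14tx^2+F^{\rm YM}(x,Le^t).\tag{19}$$

By (I3) and (19), no $\sigma$ derivative of $\Psi$ at $\sigma=0$ has such a pole. Each term of $\Psi$, of given order in $q$ and given degree in $(x,\epsilon_1,\epsilon_2)$, involves finitely many coefficients of $h$ and is entire in $\sigma$. So $\Psi(1,0)$ has no such pole either.

We now choose $h=\sum q^kh_k$ so that $Z[h]=e^{\Gamma/\hbar}Z$. Start with $h_0(\frac14x^2)=\Gamma$, and suppose the two sides agree below some total order in $q$. Consider a coefficient of $\Gamma+F-\hbar\ln Z[h]$ at that order. It has no pole at $\pm x=r\epsilon_1+s\epsilon_2$, since (4) fixes those poles from the lower orders. It has no pole on $\epsilon_1\epsilon_2=0$, and it is even in $x$. It is therefore a power series in $x^2,\epsilon_1,\epsilon_2$, and a choice of $h_k$ cancels it.

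Finally set $\epsilon_1=\epsilon_2=0$. Then (19) is the Hamilton–Jacobi equation $\partial_\sigma\Psi=h(-\partial_t\Psi)$, whose solution is

$$\Psi(\sigma,t)=\operatorname*{ext}_{t',u}\big[\Psi(0,t')+(t'-t)u+\sigma h(u)\big].$$

At $\sigma=1$, $t=0$ this is (18), once the classical and one-loop Yang–Mills terms are added to both sides.

### 5.2 An exact solution near a wall

In this subsection $L=\tilde q^{k_\alpha}$. Let $\Pi_0(u,t)$ be the Yang–Mills periods $(x,\partial_x\mathcal F^{\rm YM})$ at $\Lambda^4=Le^t$, and put $\Delta=u^2-4Le^t$. The vector fields $D_1=u\partial_u+2\partial_t$ and $D_2=\Delta\partial_u$ are tangent to $\Delta=0$. Homogeneity and the Picard–Fuchs equation $\Delta\partial_u^2\Pi_0=-\frac14\Pi_0$ give

$$D_1\Pi_0=\tfrac12\Pi_0,\qquad D_1D_2\Pi_0=\tfrac32D_2\Pi_0,\qquad D_2^2\Pi_0=2uD_2\Pi_0-\tfrac14\Delta\Pi_0 .\tag{20}$$

The Wronskian of $\Pi_0$ is a nonzero constant, so at $t=0$ we can write $\Pi=A\Pi_0+C\partial_u\Pi_0$. By (E2), $A$ and $C$ are single valued and grow at most like powers of logarithms. They are therefore holomorphic in $(u,\tilde q)$. On $\Delta=0$ the periods $\Pi$ and $\Pi_0$ are bounded while $\partial_u\Pi_0$ is not, so $C$ is divisible by $\Delta$. Hence

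$$\Pi=A\,\Pi_0+B\,D_2\Pi_0 ,$$

and $A(0)\ne0$ by the last condition in (E2).

We remove $A$ and $B$ by Moser's method [25]. Let $\Pi_\sigma=A^\sigma\Pi_0+\sigma BD_2\Pi_0$, with $A$ and $B$ independent of $t$. By (20), $D_1\Pi_\sigma$ and $D_2\Pi_\sigma$ are holomorphic combinations of $\Pi_0$ and $D_2\Pi_0$. On the line $u=\tilde q=0$ the matrix of coefficients is triangular, with diagonal entries $\frac12A^\sigma$ and $A^\sigma$. So near that line there are holomorphic functions $g_1,g_2$ with

$$(\partial_\sigma+g_1D_1+g_2D_2)\,\Pi_\sigma=0 .$$

The flow of $g_1D_1+g_2D_2$ translates the line along itself, so it exists nearby for $0\le\sigma\le1$. It gives holomorphic functions $u',t'$ of $(u,\tilde q)$ with $\Pi=\Pi_0(u',t')$.

At $\tilde q=0$ we have $u'=\frac14x^2$, so $u'$ is a local coordinate. We can then write $t'=-\partial_{u'}h(u',\tilde q)$. The equation $\Pi=\Pi_0(u',t')$ is now the $x$ derivative of (18). The constant of integration is absorbed into $h(0,\tilde q)$.

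### 5.3 Matching the couplings

The form (18) is preserved by the substitutions in (6). They multiply $L$ by an invertible series and add terms independent of $x$. Both changes can be absorbed by shifting $t$ and modifying $h$.

Suppose that (6) has been arranged below some total order in $q$, and let $q^k$ have that order. The coefficient of $q^k$ on the right of (18) is $h_k(\frac14x^2)$ plus terms fixed by the lower coefficients of $h$. So the two series $h$ agree at lower orders, and the two coefficients of $q^k$ differ by a power series in $x$.

This holds at every wall. By (I1), (I3) and (E1), the difference is then a Weyl invariant quadratic polynomial in $(a,m)$. As $G$ is semisimple, it can be written uniquely as

$$-\tfrac12\sum_ic_{ik}(a,a)_i+\mathcal P_k(m).$$

The classical term in (1) shows that this is exactly the freedom available in (6) at order $q^k$. Induction proves (6).

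### 5.4 SU(N) with 2N flavors

It remains to check (E1) and (E2) for the curve of [6]. It can be written

$$\sqrt{\hat q}\,(\zeta+\zeta^{-1})=(1+\hat q)\,P(y)\prod_{f=1}^{2N}(y+m_f)^{-1/2},\tag{21}$$

with $P$ monic of degree $N$ and differential $y\,d\zeta/\zeta$. The curve coupling of [6] is $4\hat q/(1+\hat q)^2$. We shift $y$ so that the periods $a_b$ sum to zero, which is one of the mass redefinitions allowed there.

By [9, 11], the prepotential of (21) has the form (1) with $\tilde q=\pm\hat q$. Its coefficients are limits of sums over Young diagrams, with poles only at $a_b=a_c$. This gives (E1).

At a generic point of a wall, two roots of $P$ meet away from the other roots and from the points $-m_f$. The right side of (21) then has a nondegenerate critical point, so it equals $\hat y^2-u$ in a local coordinate $\hat y$. This part of the curve is (17), and the differential is $y(\hat y)\,d\zeta/\zeta$ with $y(\hat y)$ holomorphic.

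The cycles that compute $x$ and $\partial_x\widetilde{\mathcal F}$ lie in this part. Their periods therefore have the Yang–Mills monodromy and the growth required in (E2). The remaining periods $a_\perp$ are holomorphic. At $\hat q=0$ the roots of $P$ are the $a_b$, so $u$ vanishes like $x^2$ and $(u,a_\perp)$ are local coordinates. This gives (E2).

Thus (6) applies. The agreement found in [6] is its order $q$ term, differentiated twice at one vacuum of this theory.

## Appendix A: Details of the estimates on the connection

*Proof of (A1).* Let a compact Lie group $K$ act analytically and isometrically on a real analytic Riemannian manifold $U$. Where stabilizers are finite, let $\theta(v)\in\mathfrak k$ be the generator whose vector field is closest to the tangent vector $v$. We show that $\theta$ is tame near every point of $U$, and that $\theta(v)$ is locally bounded for every invariant analytic vector field $v$. Restricting to minimal vectors in $X$ then gives (A1).

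We use the radial blowups by which group actions are resolved [26]. The proof is by induction on the stabilizer $H$ of the point, ordered by dimension and then by number of components. If $H$ is finite, $\theta$ is analytic.

Let $\Sigma$ be a slice on which $H$ acts linearly, and split $\mathfrak k=\mathfrak h\oplus\mathfrak p$ invariantly. By equivariance it suffices to study $\theta$ on $\Sigma$. There $TU=T\Sigma\oplus\mathfrak p_U$, and we give $\Sigma$ the quotient metric $g$ of $TU/\mathfrak p_U$.

Minimizing first over $\mathfrak p$ shows that $\theta_{\mathfrak h}$ is the corresponding form for $(\Sigma,g,H)$. The component $\theta_{\mathfrak p}(v)$ is an analytic linear function of $v-\theta_{\mathfrak h}(v)_U$. An invariant vector field restricts to an $H$-invariant field on $\Sigma$ plus an analytic section of $\mathfrak p_U$. We may therefore replace $(U,K)$ by $(\Sigma,H)$.

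Write $\Sigma=\Sigma^H\times N$, where $N$ has no invariant vectors. If $N=0$ there is nothing to prove. Along $\Sigma^H$ the two factors are orthogonal, by Schur's lemma. After an analytic equivariant change of frame, the metric on $N$ is constant along $\Sigma^H$. Let $b(y,t,e)=(y,te)$, with $y\in\Sigma^H$, $t\in\mathbb R$ and $e$ in the unit sphere of $N$.

For $v$ tangent to the sphere, the one-form $b^*g(\cdot,v)$ is divisible by $t^2$. This is clear for its components along the sphere. For its $dy$ and $dt$ components it follows because, at $t=0$, $v$ is orthogonal to $\Sigma^H$ and to $e$.

Define a metric $\tilde g$ by $\tilde g(\cdot,v)=t^{-2}b^*g(\cdot,v)$, taking a large multiple of $dy^2+dt^2$ for the remaining components. It is analytic, invariant and positive near $t=0$. The orbits lie in the spheres, so $\tilde g$ and $b^*g$ define the same $\theta$ for $t\neq0$.

Invariant vector fields are tangent to $\Sigma^H$ and so lift analytically. All stabilizers upstairs are proper subgroups of $H$. The induction hypothesis and the compactness of the sphere finish the proof.

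*Proof of (A2).* Realize the second space in a local product structure as the set of triples $(\varpi,p',p'')\in\mathrm{End}\,\mathbb C^n\oplus X\oplus X$. Here $\varpi$ is a projector of rank $n'$, and $p'$ and $p''$ are supported on its image and kernel. Triples with $\varpi$ Hermitian and $p',p''$ minimal have zero moment map. By the Kempf–Ness theorem [27] they are the minimal vectors, so these give the unitary frames of $V'\oplus V''$.

Let $\psi$ be the given biholomorphism. Over a small Stein open subset of $X/\!/GL(n)$, extend it to an equivariant holomorphic map on the preimage in $X$, using Cartan's extension theorem and averaging over $U(n)$. Put $\Phi_\sigma=|p|^2+\sigma|\psi(p)|^2$, and let $g_\sigma$ be the Kähler metric of $dd^c\Phi_\sigma$.

On a closed free orbit $\Phi_\sigma$ is proper, and strictly convex on $GL(n)/U(n)$. So it has a minimum $p_\sigma$, unique up to $U(n)$. We may choose it so that $\dot p_\sigma=i\eta_\sigma p_\sigma$ with $\eta_\sigma\in\mathfrak u(n)$. Differentiating the condition $d\Phi_\sigma(i\eta'p_\sigma)=0$ gives

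$$g_\sigma(\eta_\sigma p,\eta'p)=g_\sigma(i\nabla_\sigma|\psi|^2,\eta'p)\qquad\text{for all }\eta'\in\mathfrak u(n).$$

That is, $\eta_\sigma=\theta_\sigma(i\nabla_\sigma|\psi|^2)$, where $\theta_\sigma$ is defined by $g_\sigma$ and its argument is an invariant vector field.

Since $|p_\sigma|^2\le\Phi_1(p_0)$, the paths over a compact subset of the quotient stay in a compact set. The first part of this appendix, applied to the metric $g_\sigma+d\sigma^2$, then bounds $\eta_\sigma$. So $p_0$ and $p_1$ are related by a bounded matrix with bounded inverse.

The function $\Phi_1$ is symmetric in the two norms. The same argument for $\psi^{-1}$ therefore relates $p_1$ to the minimal triple. The matrices involved are bounded and defined by analytic equations, so they are subanalytic.

## Appendix B: Details of the local product structures

*Separated spectra.* Suppose $\mathbb C^n=V'\oplus V''$ and $B_1=B_1'\oplus B_1''$, with disjoint spectra. The off-diagonal blocks of the ADHM equation determine those of $B_2$. The diagonal blocks are independent ADHM equations for data $p'$ and $p''$.

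Where $B_1''-z_1$ is invertible, we can set $b_1''=0$ in (9) and solve for $b_2''$. This reduces (9) to the complex of $p'$, compatibly with $\varphi_1$. The same holds with the blocks exchanged. So $p$ is regular exactly when $p'$ and $p''$ are. By condition (b), it is a $G$ instanton exactly when they both are.

The charges add, because $k_i$ is proportional to the number of lines $z_1=\text{const}$, counted with multiplicity, on which the $i$th adjoint bundle is nontrivial. Taking closures gives a local product structure. This is an ADHM form of the factorization of [18].

*A change of framing.* The instanton $\mathcal E$ has nilpotent $B_1$, so this construction does not separate it from point-like instantons at $z=0$. We first move its spectrum by an automorphism. (Related automorphisms appear in [28].)

Let $g(z_2)$ be a polynomial with values in $G_{\mathbb C}$, and put $D=B_2-z_2$. Division with remainder defines constant matrices $\tilde J,\tilde I,\delta$ and polynomials $P_1,P_2,P_3$ in $z_2$ by

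$$gJ=\tilde J-P_1D,\qquad Ig^{-1}=\tilde I+DP_2g^{-1},\qquad P_2J=\delta-P_3D .$$

Set $\tilde p=(B_1+\delta,B_2,\tilde I,\tilde J)$ and

$$\Theta(b_1,b_2,j)=(b_1+P_3b_2+P_2j,\;b_2,\;gj+P_1b_2).$$

Then $\Theta\mu=\tilde\mu$ and $\tilde\nu\Theta=\nu+Cb_2$ for a polynomial $C$. So $\tilde\nu\tilde\mu=CD$. The left side is independent of $z_2$, which forces $C=0$. Thus $\tilde p$ solves the ADHM equation, and $\Theta$ is an isomorphism of the complexes (9).

The map $p\mapsto\tilde p$ is polynomial and $GL(n)$ equivariant. The same construction with $g^{-1}$ inverts it, because $\Theta^{-1}$ has the same shape as $\Theta$ and the divisions are unique. Also $\tilde\varphi_2\Theta=g\varphi_2$. By (b) the map preserves $G$ instantons, and $\Theta$ preserves their $G_{\mathbb C}$ structures.

Take $g=\exp(-z_2^se_\alpha)$. It is connected to the identity, so charges are preserved. For generic $z_1$, $\tilde S$ is $Sg^{-1}$ multiplied on the left by an invertible polynomial in $z_2$, and it tends to 1 at $z_2=\infty$. By Liouville's theorem these properties determine it.

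For $\mathcal E$, put $y=z_1^{-r}z_2^{-s}$ and $\gamma=1+z_1^{-r}$. In the doublet, with $e_{-\alpha}$ upper triangular,

$$Sg^{-1}=\begin{pmatrix}1&y\\0&1\end{pmatrix}\begin{pmatrix}1&0\\z_2^s&1\end{pmatrix}=\begin{pmatrix}\gamma&0\\z_2^s&\gamma^{-1}\end{pmatrix}\begin{pmatrix}1&y/\gamma\\0&1\end{pmatrix}.$$

Hence $\tilde S=\exp\big(e_{-\alpha}z_2^{-s}/(1+z_1^r)\big)$. This has no pole on $z_1=0$. So $\tilde{\mathcal E}$ is trivial on that line, and its $B_1$ is invertible.

*The equivariant product structure.* Let $p_0=\mathcal E\oplus0$ on $V'\oplus V''$. It is mapped to $\tilde{\mathcal E}\oplus0$, which has separated spectra. Composing the two constructions gives a local product structure $\psi$ at $p_0$. In particular, $p_0$ is a limit of instantons of charge $k$ exactly when $k\ge k'$. However, $\psi$ need not respect $T_\chi$, and we now correct this.

Combined with a gauge transformation of $V'$, the torus $T_\chi$ fixes $p_0$. Intersect $Y^n$ with an affine slice through $p_0$ that is invariant under $T_\chi$ and the stabilizer $H=GL(V'')$, and call the result $\Sigma$. By the slice theorem [29], $Y^n$ is locally $GL(n)\times_H\Sigma$. So $\psi$ identifies the germ of $\Sigma$, $H$-equivariantly, with that of $M^{n'}\times Y^{n''}$ at $(\tilde{\mathcal E},0)$.

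We first find the tangent cone of $\Sigma$. Modulo gauge transformations, the linearized ADHM solutions at $p_0$ are the deformations of $\mathcal E$ together with

$$\mathrm{End}(V'')^{\oplus2}\oplus\mathrm{Hom}(\mathcal E_0,V'')\oplus\mathrm{Hom}(V'',\mathcal E_0).\tag{22}$$

The last two summands are represented by the off-diagonal blocks of $-\nu$ and $\mu$ at $z=0$. As a representation of $T_\chi$, (22) is the space of ADHM data with $\mathcal E_0$ in place of $R$.

Both constructions preserve block diagonal and block triangular data, and they act trivially on a block with $I=J=0$. On the off-diagonal blocks the change of framing acts through $\Theta$, since $\Theta\mu=\tilde\mu$ and $\tilde\nu\Theta=\nu$. Block diagonalizing $\tilde B_1$ then acts through $\tilde\varphi_1$.

So on (22), $d\psi$ is induced by $\tilde\varphi_1\Theta:\mathcal E_0\to R$, which respects the $G_{\mathbb C}$ structure. The tangent cone is therefore $T_{\mathcal E}M^{n'}\times Y^{n''}$, with the second factor framed by $\mathcal E_0$. By (14), $T_\chi$ acts on that factor through $a'$.

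Finally, $\psi$ shows that $\Sigma$ is isomorphic to a cone. It therefore carries a holomorphic vector field whose linear part is the identity. Embed $\Sigma$ equivariantly in its Zariski tangent space, extend this field, and average it over $T_\chi\times U(V'')$. The result is invariant, is tangent to each component of $\Sigma$, and has the same linear part.

By Poincaré's linearization theorem, a unique holomorphic change of coordinates tangent to the identity turns this field into the Euler field. Being unique, the change of coordinates is equivariant. It maps each component of $\Sigma$ onto its tangent cone.

A $U(V'')$ equivariant holomorphic map on a ball extends equivariantly to the $H$ orbit of the ball, which is the preimage of an open set in the quotient [29]. Apply this to the change of coordinates and its inverse. Then identify $T_{\mathcal E}M^{n'}$ equivariantly with a neighborhood of $\mathcal E$. This gives the local product structure used in Section 4.4.
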